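\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\bar{\mathbb{F}}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}

\title{On the Number of Maximum Rank Distance Codes:\\ A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the $\F_q$-linear MRD (maximum rank distance) codes of dimension $mk$ in $\F_q^{m\times n}$ as $q\to\infty$. Put $N=k(n-k)$, so that there are about $q^{Nm^2}$ codes of this dimension. We show that $q^{(1/2+o(1))Nm^2}$ of them are MRD, where the error term tends to zero as $n$ and $m/n$ grow, uniformly in the minimum distance. For all parameters we show that a random code is MRD with probability $O(q^{-(N-1)m^2/4})$; the previous bound was $O(q^{-(N-1)})$. The new exponent has the right order of magnitude for all $n\ge 3$, and it is exact when $n=3$ and $4$ divides $m$.
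\end{abstract}

\section{Introduction}

Delsarte \cite{De} and Gabidulin \cite{Ga} proved that the Singleton-type bound for the rank metric is attained for all parameters. Codes attaining it are called MRD codes. Neri, Horlemann-Trautmann, Randrianarisoa and Rosenthal \cite{NHRR} asked how many MRD codes there are besides the classical ones. They showed that, for large $m$, almost every $\F_{q^m}$-linear code of fixed length and dimension is MRD.

The answer is very different in Delsarte's setting, where a code is any $\F_q$-subspace of $\F_q^{m\times n}$. Let $3\le n\le m$, let the dimension be $mk$ with $0<k<n$, and put $N=k(n-k)$. Antrobus and Gluesing-Luerssen \cite{AG} and Byrne and Ravagnani \cite{BR} found that the proportion of MRD codes does not tend to $1$ as $q\to\infty$. Gruica and Ravagnani \cite{GR} proved that it is
\[ O\big(q^{-(N-1)}\big), \]
and to our knowledge this has remained the best general upper bound. Finding the true rate of decay is Problem 1 of Gruica, Ravagnani, Sheekey and Zullo \cite{GRSZ}. Gluesing-Luerssen \cite{Gl} solved it for $3\times 3$ matrices. For square codes of full rank, lower bounds are given in \cite{GRSZ}. The proof that one of them is sharp for prime $n$ rests on a classification by Menichetti \cite{Me}, to which Nagy and Zhou \cite{NZ} have found counterexamples. Asgarli, Duan, Kaplan and Lai \cite{ADKL} have used algebraic geometry to compute densities at the threshold between dense and sparse families of codes.

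In this paper we determine the number $\mu_q$ of MRD codes to first order in the exponent, when $n$ and $m/n$ are large. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:intro}
 q^{(\frac12-\frac nm)Nm^2}\;\le\;\mu_q\;\le\; C\,q^{(\frac12+\frac{32\ln n}{n})Nm^2},
\end{equation}
with $C$ independent of $q$. Thus, on a logarithmic scale, the number of MRD codes is the square root of the number of all codes. We also show that the proportion of MRD codes is $O(q^{-(N-1)m^2/4})$ for all parameters, which determines the exponent of decay up to an absolute constant factor. For $n=3$ the factor $1/4$ is optimal, so the square-root law does not hold for every fixed $n$.

The lower bound in \eqref{eq:intro} comes from block triangular matrices and is elementary. The work lies in the upper bound. As in \cite{Me}, a determinant without rational zeros must split into conjugate factors. We show that a large family of such determinants fills up most of a linear space of matrices. We then degenerate that space until it contains a full block of traceless matrices. There one factor is larger than all the others, and a connectedness theorem forces the Frobenius map to fix it, which is impossible. The degeneration is borrowed from the proof by Draisma, Kraft and Kuttler \cite{DKK} of Gerstenhaber's theorem on spaces of nilpotent matrices \cite{Ge}. Connectedness of degenerations has been used for initial ideals in \cite{KS,Va}.

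Section \ref{sec:prelim} collects the facts we need on codes and varieties. Section \ref{sec:top} bounds the dimension of families of matrices whose characteristic polynomial splits. Section \ref{sec:prob} turns these bounds into probability estimates and proves the lower bounds. Section \ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rank-metric Codes}

Throughout, $3\le n\le m$, $\,1\le k\le n-1$, $\,l=n-k$ and $N=kl$. The letters $c$ and $C$ denote positive constants that may depend on the integer parameters of a statement, such as $m$ and $n$, but never on $q$ or on the characteristic. The same applies to $O(\cdot)$ and to the words ``for large $q$''.

\begin{definition}
An $\F_q$-subspace of $\F_q^{m\times n}$ of dimension $mk$ is an \emph{MRD code} if all its non-zero elements have rank at least $l+1$. We denote the number of such codes by $\mu_q=\mu_q(m,n,k)$.
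\end{definition}

We have $\mu_q\ge1$ by \cite{De,Ga}. A non-zero word of an MRD code cannot vanish on the first $k$ columns. Hence every MRD code has a unique \emph{systematic form}
\[
\C_X=\Big\{\Big(y_1,\dots,y_k,\ \sum_{i}X_{i1}y_i,\ \dots,\ \sum_{i}X_{il}y_i\Big)\ \Big|\ y_1,\dots,y_k\in\F_q^m\Big\},
\]
where $X=(X_{ij})$ is a $k\times l$ array of matrices in $\F_q^{m\times m}$. For a uniformly random array we put
\[ p_q:=\Pr(\C_X\text{ is MRD})=\mu_q\,q^{-Nm^2}. \]
The number of all subspaces of dimension $mk$ lies between $q^{Nm^2}$ and $4q^{Nm^2}$. So $p_q$ is the proportion of MRD codes up to a factor of at most $4$.

The following criterion extends the use of matrices without eigenvalues in \cite{AG}.

\begin{definition}
A tuple $(A_1,\dots,A_t)$ of matrices in $\F_q^{m\times m}$ is \emph{spectrum-free} if $\sum x_iA_i$ has no eigenvalue in $\F_q$ for any non-zero $x\in\F_q^t$.
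\end{definition}

\begin{lemma}\label{lem:crit}
If $\C_X$ is MRD, then $X(u,v):=\sum_{i,j}u_iv_jX_{ij}$ has no eigenvalue in $\F_q$ for any non-zero $u\in\F_q^k$ and $v\in\F_q^l$. In particular, all rows and columns of $X$ are spectrum-free. Conversely, if $n=3$ and the pair $X$ is spectrum-free, then $\C_X$ is MRD.
\end{lemma}

\begin{proof}
Suppose that $y\in\F_q^m$ is an eigenvector of $X(u,v)$, and take the word with $y_i=u_iy$. Its first $k$ columns span $\F_qy$, and its last $l$ columns are linearly dependent modulo $y$. So it is a non-zero word of rank at most $l$.

Now let $n=3$. If $k=1$, a dependence among the columns of a non-zero word $(y,X_{11}y,X_{12}y)$ makes $y$ an eigenvector of a non-trivial combination of $X_{11}$ and $X_{12}$. If $k=2$, a word of rank one has $y_i=u_iy$ with $u\neq0$, and $y$ is an eigenvector of $u_1X_{11}+u_2X_{21}$.
\end{proof}

\subsection{Varieties over Finite Fields}

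Unless stated otherwise, varieties are taken over the algebraic closure $\Fb$, and varieties and fibres carry their reduced structure. The superscript $(q)$ raises all coefficients of a polynomial or matrix to the $q$-th power. We use the Lang--Weil estimate \cite{LW}: an irreducible variety of dimension $d$ that is defined over $\F_q$ has $q^d+O(q^{d-1/2})$ rational points. The constant depends only on the degree of the variety and the dimension of the ambient space.

\begin{definition}
A \emph{type} consists of positive integers $m_1,\dots,m_r$ with sum $m$ and a permutation $\pi$ of $\{1,\dots,r\}$ without fixed points such that $m_{\pi(\alpha)}=m_\alpha$ for all $\alpha$.
\end{definition}

There are finitely many types for each $m$, and always $m_\alpha\le m/2$.

\begin{lemma}\label{lem:factor}
Let $t\ge1$, and let $f\in\F_q[z,x_1,\dots,x_t]$ be monic of degree $m$ in $z$, with at most one zero in $\F_q^{t+1}$. If $q$ is large in terms of $t$ and $\deg f$, then there are a type and a factorization $f=P_1\cdots P_r$ over $\Fb$ such that $P_\alpha$ is monic of degree $m_\alpha$ in $z$ and $P_\alpha^{(q)}=P_{\pi(\alpha)}$.
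\end{lemma}

\begin{proof}
The Frobenius map permutes the monic irreducible factors of $f$ and preserves their multiplicities. By the Lang--Weil estimate, a fixed factor would have more than one rational zero.
\end{proof}

By a \emph{twisted Frobenius map} $\varphi$ on $\Fb^{\,s}$ we mean the coordinate-wise $q$-th power followed by a permutation of the coordinates. By Galois descent, a linear change of coordinates turns $\varphi$ into the usual Frobenius map. A set $W$ is \emph{$\varphi$-stable} if $\varphi(W)=W$.

\begin{lemma}\label{lem:count}
Let $V\subseteq\Fb^{\,s}$ be defined by equations of degree at most $e$. If every irreducible $\varphi$-stable closed subset of $V$ has dimension at most $E$, then $V$ contains at most $C(s,e)\,q^E$ fixed points of $\varphi$.
\end{lemma}

\begin{proof}
By B\'ezout's inequality, the components of $V$ are bounded in number and degree. It therefore suffices to treat irreducible subsets $W\subseteq V$ of bounded degree, which we do by induction on $\dim W$. If $W$ is $\varphi$-stable, it has at most $\deg(W)\,q^{\dim W}$ fixed points. Otherwise its fixed points lie in $W\cap\varphi(W)$, whose components have smaller dimension and total degree at most $\deg(W)^2$.
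\end{proof}

We also need a standard form of generic smoothness that holds in every characteristic.

\begin{lemma}\label{lem:smooth}
Let $V\to W$ be a dominant morphism of irreducible varieties. Every point of some dense open subset of $V$ is a smooth point of the reduced fibre through it, of local dimension $\dim V-\dim W$.
\end{lemma}

\begin{proof}
After a finite purely inseparable extension of the function field of $W$, the reduced generic fibre is geometrically reduced. It is then smooth on a dense open set, and this spreads out over a dense open subset of the base. The extension does not change the reduced fibres over $\Fb$.
\end{proof}

The last tool is Grothendieck's connectedness theorem; see \cite[Exp.~XIII]{Gr} or \cite[Section 19.2]{BS}.

\begin{theorem}\label{thm:Gr}
Let $R$ be a complete Noetherian local domain, and let $f_1,\dots,f_e$ lie in its maximal ideal. Then $\operatorname{Spec}R/(f_1,\dots,f_e)$ remains connected after the removal of any closed subset of dimension less than $\dim R-e-1$.
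\end{theorem}

Let $\Fb^{\,*}$ act diagonally on $\Fb^{\,s}$ with positive weights. We call a non-empty closed invariant subset a \emph{cone}.

\begin{lemma}\label{lem:conn}
Let $Z_0\subseteq Z\subseteq V$ be cones, where $V$ is irreducible and $Z$ is cut out in $V$ by $e$ equations. If $\dim Z_0<\dim V-e-1$, then $Z\smallsetminus Z_0$ is non-empty and connected.
\end{lemma}

\begin{proof}
Each component of $Z$ is a cone, so it contains the origin, and it has dimension at least $\dim V-e$. If $Z\smallsetminus Z_0$ were disconnected, we could group these components into two non-empty unions that meet only inside $Z_0$. The completed local ring of $V$ at the origin is the product of the homogeneous pieces of the coordinate ring of $V$, and hence a domain. Completion preserves dimensions, so the removal of $Z_0$ would disconnect the formal germ of $Z$. This contradicts Theorem \ref{thm:Gr}.
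\end{proof}

\section{Topological Results}\label{sec:top}

In this section $m\ge2$ is arbitrary and $M=\Fb^{\,m\times m}$. For $A=(A_1,\dots,A_t)\in M^t$ we define
\[
\chi_A(z,x_1,\dots,x_t)=\det\Big(zI-\sum_ix_iA_i\Big),\qquad
\psi_A(z,x)=\chi_A(z,1,x,\dots,x^{t-1}).
\]
We first bound the dimension of the set of tuples for which $\psi_A$ has no large factor. Afterwards we obtain a stronger bound by using that the Frobenius map permutes the factors.

The first lemma is a case of the known dimension bound for the global nilpotent cone \cite{La,CL}. We include a proof that works in every characteristic.

\begin{lemma}\label{lem:fibre}
Every fibre of the map $A\mapsto\psi_A$ on $M^t$ has dimension at most $(t+1)m(m-1)/2$.
\end{lemma}

\begin{proof}
The non-leading coefficients of $\psi_A$ are homogeneous in the entries of $A$. So the points at infinity of any fibre lie in the projectivization of the fibre over $z^m$, and it suffices to treat this fibre. It consists of the tuples for which $A(x)=\sum A_ix^{i-1}$ is nilpotent.

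Put $D=t-1$ and regard such an $A(x)$ as a map $\OO^m\to\OO(D)^m$ on $\PP^1$. The kernels $K_i$ of its powers form a flag of subbundles of $\OO^m$. Let $r_i$ be the rank of $K_i/K_{i-1}$. We obtain a morphism $\kappa$ from $\PP^1$ to a flag variety $G$ of dimension
\[ s=\tfrac12\Big(m^2-\sum r_i^2\Big)\le \tfrac12m(m-1). \]
Let $\mathfrak n$ be the vector bundle on $G$ whose fibre at a flag consists of the matrices mapping each member of the flag into the previous one. It is dual to the tangent bundle $T_G$. The pair $(\kappa,A)$ is a section of the smooth morphism $E\to\PP^1$, where $E$ is the total space of $\mathfrak n\boxtimes\OO(D)$ over $G\times\PP^1$.

The tangent space to the scheme of sections at $(\kappa,A)$ is $H^0(\PP^1,\mathcal T)$, where $\mathcal T$ is the pull-back of the relative tangent bundle of $E$. This bundle is an extension of $\kappa^*T_G$ by $\kappa^*\mathfrak n\otimes\OO(D)$, so it has rank $2s$ and degree $sD$.

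The action of $\GL_m$ on $E$ gives a map $M\otimes\OO\to\mathcal T$. Its kernel at the generic point is the centralizer of $A(x)$, of dimension $\sum r_i^2=m^2-2s$. The map is therefore generically surjective, and $\mathcal T$ is a sum of line bundles of non-negative degree. Hence $h^0(\mathcal T)=(D+2)s$.

Finally, $\OO^m/K_i$ embeds in $\OO(iD)^m$, so the degrees of the $K_i$ are bounded. Our sections thus lie in a scheme of finite type that has dimension at most $(D+2)m(m-1)/2$ at each of them.
\end{proof}

\begin{proposition}\label{prop:red}
Let $R(m,t)$ be the set of $A\in M^t$ such that $\psi_A$ is a product of polynomials that are monic of degree at most $m/2$ in $z$. Then
\[ \dim R(m,t)\le tm^2-\tfrac14(t-1)m^2 .\]
\end{proposition}

\begin{proof}
Let the factors have degrees $m_\alpha\le m/2$ in $z$. Give $z$ weight $t-1$ and $x$ weight $1$. Weighted degrees are additive and $\psi_A$ has weighted degree $(t-1)m$. So in the $\alpha$-th factor the coefficient of $z^{m_\alpha-i}$ has degree at most $(t-1)i$ in $x$. The tuple of factors therefore lies in an affine space of dimension
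\begin{equation}\label{eq:h}
h=\sum_\alpha\sum_{i=1}^{m_\alpha}\big((t-1)i+1\big)
=\frac{t-1}2\sum_\alpha m_\alpha^2+\frac{t+1}2\,m
\le\frac{t-1}4\,m^2+\frac{t+1}2\,m .
\end{equation}
Adding the bound of Lemma \ref{lem:fibre} gives the result.
\end{proof}

We now fix a type $(m_1,\dots,m_r;\pi)$.

\begin{definition}
Let $\X_t$ be the affine variety of pairs $(A,P)$ such that $A\in M^t$, the entries of $P=(P_1,\dots,P_r)$ are forms of degrees $m_1,\dots,m_r$ in $z,x_1,\dots,x_t$ that are monic in $z$, and
\[ P_1\cdots P_r=\chi_A . \]
Let $\varphi$ be the twisted Frobenius map given by $\varphi(A,P)=(A^{(q)},P')$, where $P'_{\pi(\alpha)}=P_\alpha^{(q)}$.
\end{definition}

We will use the following observations.
\begin{itemize}
\item By unique factorization, the projection $\X_t\to M^t$ has finite fibres.
\item The group $\GL_m$ acts on $\X_t$ by conjugation, and $\GL_t$ acts by linear substitutions in the $x_i$. In particular, a scalar $s$ acts by $s\cdot(A,P)=(sA,P(z,sx))$. In all cases $\varphi(g\cdot w)=g^{(q)}\cdot\varphi(w)$.
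\item Setting some of the $x_i$ to zero gives a map $\X_t\to\X_{t'}$ that commutes with $\varphi$.
\item If $\nu\equiv1$ modulo the order of $\pi$, then $\varphi^\nu$ is the map of the same type for the field $\F_{q^\nu}$. When bounding the dimension of a given $\varphi$-stable variety, we may therefore assume that $q$ is as large as we like.
\end{itemize}

The next lemma is the usual construction of a Borel-fixed generic initial space. We write $E_{ij}$ for the matrix units. A \emph{traceless block of size $a$} is the space of all matrices of trace zero supported on $J\times J$, where $J\subseteq\{1,\dots,m\}$ has $a$ elements.

\begin{lemma}\label{lem:borel}
Let $q>m^3+m$, and let $\A\subseteq M$ be a subspace of dimension $m(m-1)/2+bm$, where $b>1$ is real. There are $g\in\GL_m(\F_q)$ and integers $w_1>\dots>w_m$ with the following property. For $\gamma(\tau)=\operatorname{diag}(\tau^{-w_1},\dots,\tau^{-w_m})$, the limit
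\[ \A_0=\lim_{\tau\to0}\gamma(\tau)\,g\A g^{-1}\gamma(\tau)^{-1} \]
in the Grassmannian contains a traceless block of size $a\ge b$.
\end{lemma}

\begin{proof}
Let $d=\dim\A$, let $\omega\in\bigwedge^dM$ be the Pl\"ucker vector of $\A$, and let $W$ be the span of its orbit under conjugation. Give $E_{ij}$ the degree $w_i-w_j$. Choose the $w_i$ so that distinct characters of the diagonal torus in $\bigwedge^dM$ have distinct degrees. Let $W_{\mathrm{top}}$ be the weight space of largest degree in $W$. Upper unitriangular matrices change a weight vector only by terms of larger degree, so they fix $W_{\mathrm{top}}$ pointwise.

The component of $g\cdot\omega$ in $W_{\mathrm{top}}$ does not vanish identically in $g$. If we replace $g^{-1}$ by the adjugate of $g$, this component becomes a polynomial of degree at most $m^3$. Since $q>m^3+m$, it is non-zero for some $g\in\GL_m(\F_q)$. For this $g$ it is the Pl\"ucker vector of $\A_0$. Hence $\A_0$ is stable under conjugation by all invertible upper triangular matrices.

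In particular, $\A_0$ is spanned by diagonal matrices and matrix units. Since $d>m(m+1)/2$, it contains some $E_{fe}$ with $f>e$. Choose one for which $a=f-e+1$ is maximal. Then $d\le m(m+1)/2+(a-1)m$, so $a\ge b$.

For $i<j$ and $B\in\A_0$, conjugation by $I+\lambda E_{ij}$ for all $\lambda\in\Fb$ shows that $[E_{ij},B]$ and $E_{ij}BE_{ij}$ lie in $\A_0$. Starting from $E_{fe}$, commutators give all $E_{ji}$ with $e\le i<j\le f$. From $E_{ji}$ we then get $E_{ii}-E_{jj}$ and $E_{ij}$. These matrices span the required block.
\end{proof}

The following proposition is the central step. A $\varphi$-stable family of pairs cannot come close to filling a linear space whose dimension is substantially more than $m^2/2$.

\begin{proposition}\label{prop:key}
Let $\A\subseteq M$ be a subspace defined over $\F_q$, of dimension $d=m(m-1)/2+bm$ with $b>1$. Let $Y\subseteq\X_2$ be closed, irreducible and $\varphi$-stable, and suppose that $A\in\A^2$ for all $(A,P)\in Y$. Then
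\[ \dim Y\le 2d-\tfrac14b^2+3 .\]
\end{proposition}

\begin{proof}
We enlarge $q$ and apply Lemma \ref{lem:borel}. Conjugation by $g\in\GL_m(\F_q)$ preserves the hypotheses, so we may assume $g=I$. Let $\mathcal S\subseteq\A_0$ be a traceless block of size $a\ge b$. Note that $a\ge2$.

Let $V\subseteq\Fb\times\X_2$ be the closure of
\[
\Big\{\big(\tau,\ s\cdot(\gamma(\tau)A\gamma(\tau)^{-1},P)\big)\ \Big|\ \tau,s\in\Fb^{\,*},\ (A,P)\in Y\Big\}.
\]
It is irreducible of dimension at least $\dim Y+1$. It is also $\varphi$-stable, where $\varphi$ acts on the first coordinate by $\tau\mapsto\tau^q$. Choose an integer $L>w_1-w_m$. The action of $\rho\in\Fb^{\,*}$ by
\[ \big(\tau,(A,P)\big)\longmapsto\big(\rho\tau,\ \rho^L\cdot(\gamma(\rho)A\gamma(\rho)^{-1},P)\big) \]
preserves $V$. It has positive weights on $\tau$, on the entries of $A$ and on the non-leading coefficients of $P$. So $V$ is a cone.

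The points of $V$ with $\tau=0$ have $A\in\A_0^2$. Hence the $\varphi$-stable cone
\[ Z=\{(\tau,A,P)\in V\mid \tau=0,\ A\in\mathcal S^2\} \]
is cut out in $V$ by $e=1+2(d-a^2+1)$ equations.

Consider a point of $Z$, and let $A'$ be the pair of $a\times a$ blocks of $A$. Then
\[ P_1\cdots P_r=z^{m-a}\chi_{A'} . \]
Write $P_\alpha=z^{m_\alpha-e_\alpha}Q_\alpha$ with $z\nmid Q_\alpha$, so that $\sum e_\alpha\le a$. Let $U_\alpha\subseteq Z$ be the set where $e_\alpha>a/2$. This condition says that the coefficient of $z^{m_\alpha-i}$ in $P_\alpha$ is non-zero for some $i>a/2$. So the sets $U_\alpha$ are open. They are pairwise disjoint, and $\varphi(U_\alpha)=U_{\pi(\alpha)}$. As $\pi$ has no fixed point, their union is either empty or disconnected.

The complement $Z_0=Z\smallsetminus\bigcup U_\alpha$ is a cone. Lemma \ref{lem:conn} now gives
\[ \dim Z_0\ \ge\ \dim V-e-1\ \ge\ \dim Y-2d+2a^2-3 .\]
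On the other hand, at a point of $Z_0$ the polynomial $\chi_{A'}$ is a product of the $Q_\alpha$ and of copies of $z$. All these factors have degree at most $a/2$. So $Z_0$ maps to $R(a,2)$ with finite fibres, and Proposition \ref{prop:red} gives
\[ \dim Z_0\le 2a^2-\tfrac14a^2 .\]
The two inequalities and $a\ge b$ prove the statement.
\end{proof}

To apply the proposition we need linear spaces that contain most of the matrices of a tuple. Tangent spaces provide them.

\begin{theorem}\label{thm:dim}
Every irreducible $\varphi$-stable closed subset $\Sigma\subseteq\X_t$ has dimension at most
\[ E(m,t):=\tfrac12\,t\,m(m+7)+16\,m^2\ln\Big(1+\frac t{30}\Big). \]
\end{theorem}

\begin{proof}
Replacing $\Sigma$ by the closure of $\GL_t\cdot\Sigma$, we may assume that it is stable under $\GL_t$. Let $\Sigma_j\subseteq M^j$ be the closure of its projection to the first $j$ matrices, with $\Sigma_0$ a point. Then $\Sigma_j$ is irreducible, defined over $\F_q$ and stable under $\GL_j$. Put $d_j=\dim\Sigma_j-\dim\Sigma_{j-1}$, so that $\dim\Sigma=d_1+\dots+d_t$.

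For $B=(B_1,\dots,B_j)\in\Sigma_j$, let $\A(B)\subseteq M$ be the tangent space at $B_j$ to the reduced fibre
\[ F=\{A\in M\mid(B_1,\dots,B_{j-1},A)\in\Sigma_j\}. \]
By Lemma \ref{lem:smooth}, it has dimension $d_j$ for general $B$. Suppose that $(B,A_1,\dots,A_s)\in\Sigma_{j+s}$. Invariance under $\GL_{j+s}$ shows that $F$ contains each line $\{B_j+\lambda A_i\mid\lambda\in\Fb\}$. Therefore
\begin{equation}\label{eq:tangent}
A_1,\dots,A_s\in\A(B).
\end{equation}
The case $s=1$ shows that $d_1\ge d_2\ge\dots\ge d_t$.

Now let $j\le t-2$, and let $\Sigma'\subseteq\X_{j+2}$ be the closure of the image of $\Sigma$. After enlarging $q$, the Lang--Weil estimate and Lemma \ref{lem:smooth} provide a $\varphi$-fixed point of $\Sigma'$ with two properties:
\begin{itemize}
\item its image $B\in\Sigma_j$ satisfies $\dim\A(B)=d_j$;
\item it is a smooth point of the reduced fibre of $\Sigma'\to\Sigma_j$, of local dimension $d_{j+1}+d_{j+2}$.
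\end{itemize}
Since $B$ is rational, $\A(B)$ is defined over $\F_q$. Only one component of the fibre passes through the chosen point, so this component is $\varphi$-stable. Setting $x_1=\dots=x_j=0$ maps it to $\X_2$ with finite fibres. The closure $Y$ of its image is irreducible, $\varphi$-stable and of dimension $d_{j+1}+d_{j+2}$. By \eqref{eq:tangent}, the matrices of its points lie in $\A(B)$.

Write $d_j=m(m+7)/2+y_jm^2$, and suppose that $y_j>0$. Proposition \ref{prop:key} applies with $b=4+my_j$ and gives
\[ 2d_{j+2}\le d_{j+1}+d_{j+2}\le 2d_j-\tfrac14(4+my_j)^2+3\le 2d_j-\tfrac14m^2y_j^2 .\]
Thus $y_{j+2}\le y_j-y_j^2/8$. As the $y_j$ are non-increasing, it follows that $1/y_{j+2}\ge1/y_j+1/8$ whenever $y_{j+2}>0$. Since $y_1,y_2\le1/2$, we obtain $y_j\le16/(j+30)$ for all $j\le t$. Summing over $j$ proves the theorem.
\end{proof}

\section{Probability Estimations}\label{sec:prob}

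\subsection{Upper Bounds}

We begin with the bound that uses only the degrees of the factors.

\begin{theorem}\label{thm:quarter}
For all $q$ we have $\;p_q\le C\,q^{-(N-1)m^2/4}$.
\end{theorem}

\begin{proof}
We may assume that $q$ is large. Arrange the entries of $X$ as an $N$-tuple $A$ by putting $A_{i+k(j-1)}=X_{ij}$. Then
\[ \sum_{s=1}^NA_sx^{s-1}=X(u,v),\qquad u=(1,x,\dots,x^{k-1}),\quad v=(1,x^k,\dots,x^{k(l-1)}). \]
If $\C_X$ is MRD, Lemma \ref{lem:crit} shows that $\psi_A$ has no zero in $\F_q^2$. So $\psi_A$ factors as in Lemma \ref{lem:factor}.

For each type, the tuple of factors is a fixed point of a twisted Frobenius map on an affine space of dimension $h$, given by \eqref{eq:h} with $t=N$. There are $q^h$ such points. By Lemmas \ref{lem:fibre} and \ref{lem:count}, each polynomial arises from $O(q^{(N+1)m(m-1)/2})$ rational tuples $A$. Multiplying the two bounds gives $\mu_q=O(q^{Nm^2-(N-1)m^2/4})$.
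\end{proof}

For large $n$, Theorem \ref{thm:dim} doubles the exponent.

\begin{theorem}\label{thm:half}
The number of spectrum-free $t$-tuples in $\F_q^{m\times m}$ is at most $Cq^{E(m,t)}$. Consequently, with $t=\max(k,l)$,
\[ \mu_q\le C\,q^{N\,E(m,t)/t}. \]
\end{theorem}

\begin{proof}
If $A$ is spectrum-free, the origin is the only rational zero of $\chi_A$. Factors of a form are forms. So for large $q$, Lemma \ref{lem:factor} shows that $A$ is the image of a $\varphi$-fixed point of $\X_t$ for one of the finitely many types. The first claim follows from Theorem \ref{thm:dim} and Lemma \ref{lem:count}. By Lemma \ref{lem:crit}, the array of an MRD code consists of $N/t$ spectrum-free $t$-tuples, namely its rows or its columns. This gives the second claim.
\end{proof}

\begin{remark}
The left multiplications of an $n$-dimensional division algebra over $\F_q$, not necessarily associative, form an MRD code with $m=n$ and $k=1$. This code determines the algebra up to isotopy. Hence there are at most $Cq^{E(n,n-1)}$ isotopy classes of such algebras, and $E(n,n-1)\sim n^3/2$ as $n\to\infty$. The exponent obtained from \cite{GR} is asymptotic to $n^3$.
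\end{remark}

\subsection{Lower Bounds}

\begin{lemma}\label{lem:tri}
Let $m=n_1+\dots+n_s$ with all $n_h\ge n$. Suppose that all $X_{ij}$ are block upper triangular with these block sizes, and that for each $h$ the array $X^{(h)}$ of the $h$-th diagonal blocks defines an MRD code. Then $\C_X$ is MRD.
\end{lemma}

\begin{proof}
For a non-zero word, let $h$ be the last block in which one of $y_1,\dots,y_k$ is non-zero. The rows of the word in this block form a non-zero word of $\C_{X^{(h)}}$, which has rank at least $l+1$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $q$ we have $\mu_q\ge q^{N(m^2/2-nm)}$. If $q>m^2$, then
\[ p_q\ge q^{-(N-1)m^2/2-(N+1)nm}. \]
\end{theorem}

\begin{proof}
Write $m=n_1+\dots+n_s$ with $n\le n_h<2n$, and fix MRD arrays $X^{(h)}$ of these sizes. Each matrix $X_{ij}$ has
\[ S=\tfrac12\Big(m^2-\sum n_h^2\Big)\ge\tfrac12m^2-nm \]
entries above the diagonal blocks. By Lemma \ref{lem:tri} they can be chosen freely, so $\mu_q\ge q^{NS}$.

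Adding a scalar matrix to $X^{(h)}_{11}$ is a column operation on the words and preserves their ranks. If $q>m^2$, we can therefore arrange that the characteristic polynomials $f_h$ of the $X_{11}^{(h)}$ are pairwise coprime. The flag of the block decomposition then consists of the kernels of the matrices $(f_1\cdots f_h)(X_{11})$, so it can be recovered from $X$. Simultaneous conjugation preserves the MRD property and moves this flag to any of at least $q^S$ flags. Hence $\mu_q\ge q^{(N+1)S}$.
\end{proof}

For three columns there are many more MRD codes, and Theorem \ref{thm:quarter} is sharp. We use the following case of \cite[Proposition 1.11]{Be}. Let $L$ be a line bundle on a plane curve of degree $m$, both defined over $\F_q$, with $H^0(L)=H^1(L)=0$. Then on $\PP^2$ there is an exact sequence over $\F_q$
\begin{equation}\label{eq:res}
0\longrightarrow\OO(-1)^m\longrightarrow\OO^m\longrightarrow L(1)\longrightarrow0 .
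\end{equation}

\begin{theorem}\label{thm:three}
Let $n=3$ and let $q$ be large. Then $p_q\ge c\,q^{-m^2/4-12m}$. If $4$ divides $m$, then
\[ c\,q^{-m^2/4}\le p_q\le C\,q^{-m^2/4}. \]
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:quarter}. By Lemma \ref{lem:crit} we have to construct spectrum-free pairs. Suppose first that $m=2e$ with $e$ even.

\emph{The curves.} Let $f$ be a random ternary form of degree $e$ over $\F_{q^2}$. Since $e\ge2$, its values at any three distinct points of $\PP^2(\F_q)$ are independent and uniform. By the Bonferroni inequalities, it has no zero in $\PP^2(\F_q)$ with probability at least
\[ \sum_{i=0}^3(-1)^i\binom{q^2+q+1}{i}q^{-2i}=\frac13+O(q^{-1}). \]
Two general forms define smooth curves that meet transversally. By Lemma \ref{lem:count}, the forms $f$ and $f^{(q)}$ do so with probability $1-O(q^{-1})$. We thus obtain at least $cq^{e(e+3)}$ curves $\Delta=\{ff^{(q)}=0\}$ over $\F_q$. Each is nodal, has two smooth conjugate components and has no rational point. Its arithmetic genus $g$ satisfies $g-1=e(2e-3)$, which is even.

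\emph{The line bundles.} The Jacobian $J$ of $\Delta$ is an extension of an abelian variety by a torus and has dimension $g$ \cite[Section 9.2]{BLR}. Hence $|J(\F_q)|\ge(\sqrt q-1)^{2g}$. The line bundles of degree $(g-1)/2$ on each component form a $J$-torsor over $\F_q$. By Lang's theorem it has $|J(\F_q)|$ rational points. They are represented by line bundles over $\F_q$, because the Brauer group of $\F_q$ is trivial.

A non-zero rational section of such a bundle cannot vanish on a component, since it would then vanish on both. So it defines an effective Cartier divisor of degree $g-1$ over $\F_q$. There are only $O(q^{g-1})$ such divisors. Indeed, $\Delta$ has $O(q^s)$ closed points of degree $s$, so there are $O(q^s)$ effective divisors of degree $s$ away from the nodes. A non-trivial divisor at a node with residue field $\F_Q$ has length at least $2$. It is determined by its orders on the two branches and by the ratio of the two leading coefficients, which leaves at most $Q^2$ choices for given orders. So there are also $O(q^s)$ divisors of degree $s$ supported on the nodes.

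Consequently $\Delta$ carries at least $cq^g$ line bundles $L$ of degree $g-1$ with $H^0(L)=0$. By Riemann--Roch they also satisfy $H^1(L)=0$.

\emph{The matrices.} The matrix of linear forms in \eqref{eq:res} is invertible away from $\Delta$, and hence at all rational points. We can normalize it to $zI-x_1A_1-x_2A_2$, and then $(A_1,A_2)$ is spectrum-free. The conjugacy class of this pair determines $\Delta$ and $L$. Its centralizer embeds in $\operatorname{Aut}(L)=\F_q^*$, because $H^0(L(1))=\F_q^m$. So the class has $|\GL_m(\F_q)|/(q-1)$ elements, and
\[ \mu_q\ge c\,q^{e(e+3)+g+m^2-1}=c\,q^{2m^2-m^2/4}. \]

For arbitrary $m\ge3$, write $m=n_1+n_2$, where $n_1\ge0$ is divisible by $4$ and $n_2\in\{0,3,5,6\}$. Lemma \ref{lem:tri}, with empty blocks omitted, gives $\mu_q\ge c\,q^{7n_1^2/4+2n_1n_2}$. Hence $p_q\ge c\,q^{-n_1^2/4-2mn_2}\ge c\,q^{-m^2/4-12m}$.
\end{proof}

\subsection{The Square-Root Law}

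Combining the two previous subsections gives our main result.

\begin{theorem}\label{thm:main}
Let $3\le n\le m$, $\,1\le k\le n-1$ and $N=k(n-k)$. There is a constant $C=C(m,n)$ such that, for every prime power $q$,
\[ q^{(\frac12-\frac nm)Nm^2}\le\mu_q(m,n,k)\le C\,q^{(\frac12+\frac{32\ln n}{n})Nm^2}. \]
In particular, the lower and upper limits, as $q\to\infty$, of
\[
\frac{\log\#\{\text{MRD codes of dimension $mk$ in }\F_q^{m\times n}\}}{\log\#\{\text{subspaces of dimension $mk$ in }\F_q^{m\times n}\}}
\]
both tend to $1/2$ when $n\to\infty$ and $m/n\to\infty$, uniformly in $k$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. For the upper bound we apply Theorem \ref{thm:half}. Here $n/2\le t\le n$ and $1+n/30\le n/2$, so
\[
\frac{E(m,t)}{tm^2}=\frac12+\frac7{2m}+\frac{16}{t}\ln\Big(1+\frac t{30}\Big)
\le\frac12+\frac7{2n}+\frac{32}{n}\ln\frac n2
\le\frac12+\frac{32\ln n}{n}.\qedhere
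\]
\end{proof}

\begin{remark}
An equivalence class under the semilinear rank isometries contains at most $2q^{m^2+n^2}\log_2q$ codes, and $m^2+n^2\le2Nm^2/(n-1)$. So the number of inequivalent MRD codes obeys the same square-root law. At most $q^{Nm}$ of these classes contain an $\F_{q^m}$-linear code. In the range of the law, the codes studied in \cite{NHRR}, and the Gabidulin codes among them, therefore account for a vanishing fraction even of the exponent.
\end{remark}

\section{Conclusion}\label{sec:concl}

Over large fields, the probability that an $\F_q$-linear code is MRD decays like a power of $q$ whose exponent has order $k(n-k)m^2$. The leading constant is $1/2$ when $n$ and $m/n$ are large. In this range the block triangular construction is optimal to first order. For $n=3$ the exponent is $m^2/4+O(m)$, and it is exactly $m^2/4$ when $4$ divides $m$.

We have not determined the leading constant in two ranges. For fixed $n\ge4$ and growing $m$, Theorems \ref{thm:quarter} and \ref{thm:lower} place the exponent between $(N-1)m^2/4$ and $(N-1)m^2/2+(N+1)nm$. Theorem \ref{thm:half} narrows this gap for large $n$, and we expect $(N-1)m^2/2$ to be the true leading term. When $m/n$ stays bounded, and in particular for square matrices, our upper bounds hold but we have no matching construction. Finally, our upper bounds concern $q\to\infty$, and it would be interesting to know how large $q$ must be for the square-root law to take effect.

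\end{document}
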